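\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wb}{\overline}
\newcommand{\uhom}{\mathscr{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dv}{div}

\newtheorem{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title[Rounding Up Cones and CCC]{Rounding Up Cones and the Coherent-Constructible Correspondence for Toric Varieties}
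\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective toric variety $X_\Sigma$, the non-equivariant coherent-constructible correspondence identifies the dg derived category $Coh(X_\Sigma)$ with a category $Sh(T^n,\wb\Lambda_\Sigma)$ of constructible sheaves on a torus. We give a short proof of this theorem of Kuwagaki and Zhou. A skyscraper sheaf is resolved by open cones, and the microlocal Morse lemma lets us round the walls of each cone up to integer positions. This turns the skyscraper into the image of a line bundle. The proof needs no convolution, gluing of categories, exceptional collection or ample divisor, and it applies to every smooth complete fan.
\end{abstract}

\maketitle

\section{Introduction}

A toric variety $X_\Sigma$ of dimension $n$ is covered by affine charts, one for each cone $\sigma$ of its fan $\Sigma$. If $D=\sum_\rho a_\rho D_\rho$ is a toric divisor, the sections of $\ocal(D)$ on each chart are indexed by the lattice points of a translated dual cone. Up to a reflection in the origin, the interior of that cone is
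\[ Q(\sigma,D)=\{x\in\R^n \mid \la x,v_\rho\ra<a_\rho \text{ for all rays }\rho\subset\sigma\}, \]
where $v_\rho$ is the primitive generator of $\rho$. Replacing each term of the \v Cech complex of $\ocal(D)$ by the constant sheaf on $Q(\sigma,D)$ gives a complex $P(D)$ on $\R^n$, the \emph{twisted polytope sheaf} of $D$. We write $\wb P(D)$ for its push-forward to $T^n=\R^n/\Z^n$.

Fang, Liu, Treumann and Zaslow \cite{FLTZ} extended the rule $\ocal(D)\mapsto P(D)$ to the equivariant \emph{coherent-constructible correspondence} (CCC). For complete $X_\Sigma$, it is an equivalence from equivariant perfect complexes to compactly supported constructible sheaves on $\R^n$ with singular support in a conical Lagrangian $\Lambda_\Sigma$. Its non-equivariant companion, announced by Bondal \cite{B} and constructed by Treumann \cite{Tr}, is a quasi-embedding $\wb\kappa$ with $\wb\kappa(\ocal(D))\simeq\wb P(D)$. Treumann conjectured the following description of its image.

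\begin{maintheo}\label{t:main}
Let $X_\Sigma$ be a smooth complete toric variety of dimension $n$, for instance a smooth projective one. Then
\[ \wb\kappa: Coh(X_\Sigma)\to Sh(T^n,\wb\Lambda_\Sigma) \]
is a quasi-equivalence.
\end{maintheo}

After special cases in \cite{Tr,SS,Ku1}, Kuwagaki \cite{Ku2} proved the conjecture for toric stacks by gluing $\infty$-categories. Zhou \cite{Z} treated the smooth projective case by co-representing the stalk functors. He convolves with a large ample polytope, deforms the polytope, and inverts the convolution; he then concludes with Kawamata's exceptional collection and the Bondal--Kapranov admissibility theorem. Bai and Hu \cite{BH} follow his method over the sphere spectrum. Vaintrob \cite{V} deduces the theorem from the equivariant equivalence. Shende \cite{Sh} combines the Cox construction with $1$-affineness and the invariance of sheaf categories under Weinstein deformations.

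The proof given here uses none of these tools. It rests on the fact that $P(D)$ makes sense when $D$ has real coefficients. Let $x\in\R^n$ have image $\theta\in T^n$, and put $\dv x=\sum_\rho\la x,v_\rho\ra D_\rho$. Let $j_C:C\hookrightarrow T^n$ be the cell containing $\theta$ in the decomposition cut out by the conditions $\la-,v_\rho\ra\in\Z$. We construct maps
\begin{equation}\label{eq:key}
 j_{C!}\omega_C\longleftarrow \C_\theta\simeq\wb P(\dv x)\longrightarrow \wb P(\lceil \dv x\rceil)\simeq\wb\kappa\bigl(\ocal(\lceil\dv x\rceil)\bigr)
\end{equation}
and show that both arrows become quasi-isomorphisms under $\hom(-,F)$, for every $F\in Sh(T^n,\wb\Lambda_\Sigma)$. There are three steps.
\begin{enumerate}
\item The complex $P(\dv x)$ is the skyscraper sheaf at $x$, because a hemisphere is contractible.
\item Moving one wall of one cone $Q(\sigma,D)$ out to the next integer does not change morphisms to $F$. The wall is unbounded in $\R^n$, but it becomes compact modulo the lattice, so the microlocal Morse lemma applies.
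\item A cell may be replaced by one of its points, because the Verdier dual of $F$ is constant on the cell.
\end{enumerate}
Every $F$ is a finite extension of shifted cell sheaves $j_{C!}\omega_C$, and the theorem then follows formally.

\begin{example}
Take $X_\Sigma=\P^1$ and $0<x<1$. The right arrow of \eqref{eq:key} is the push-forward of the inclusion of complexes
\[ \bigl(\C_{(-\infty,x)}\oplus\C_{(x,\infty)}\to\C_\R\bigr)\longrightarrow\bigl(\C_{(-\infty,1)}\oplus\C_{(0,\infty)}\to\C_\R\bigr). \]
The source is $\C_x$. The target is $\C_{(0,1)}[1]$, which corresponds to $\ocal(1)$.
\end{example}

\begin{remark}
The closest earlier work is \cite{Z}. We take from it the plan, attributed there to Treumann, of co-representing functors attached to points by line bundles, and the use of real divisors. We replace stalks by costalks and move the cones separately, which removes the need for convexity and hence for convolution.

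The other steps also have precedents. Step (1) adapts the nerve argument of \cite[Theorem 3.7]{FLTZ}. Step (2) follows the pattern of Tamarkin's separation theorem \cite{GS}, and is related to the cut-off by dual cones in \cite{Ku2}. Costandard sheaves of cells are used in \cite[\S4]{Tr} for zonotopal fans. The right arrow of \eqref{eq:key} is an instance of wrapping in the sense of \cite{Kuo}; for its Floer-theoretic counterpart see \cite{HH} and \cite[Proposition 2.6]{HHH}.
\end{remark}

Section 2 states the facts we quote from \cite{KS}. Section 3 fixes the toric notation and recalls the embedding $\wb\kappa$. That embedding is also the starting point of \cite{Z}, and we include a proof only for completeness. The new argument is in Section 4.

\section{Constructible Sheaves}

\subsection{Conventions}
Sheaves have complex coefficients, and all functors, including $\Gamma$, $\hom$ and $\uhom$, are derived. For a real analytic manifold $Y$, let $D^b(Y)$ be the bounded derived category of all sheaves. Let $Sh(Y)$ be the dg derived category of bounded constructible complexes with finite-dimensional stalks, and $Sh(Y,\Lambda)$ its full subcategory of objects $F$ with singular support $SS(F)\subset\Lambda$. We write $\D$ for Verdier duality and $\omega_Y$ for the dualizing complex.

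If $Z\subset Y$ is locally closed and $W$ is a vector space, $W_Z$ is the constant sheaf on $Z$ extended by zero. For a covering map $p$, the functor $p_!$ is exact and is left adjoint to $p^*=p^!$.

\subsection{Singular Support}
Let $V$ be a real vector space of finite dimension. We use the sign convention of \cite{KS}, in which an open set contributes its outward conormals. Thus if $v_1,\dots,v_k\in V^*$ are linearly independent and $Q=\{x\mid\la x,v_i\ra<c_i \text{ for all } i\}$, then
\begin{equation}\label{eq:orthant}
 SS(W_Q)\subset\bigcup_{J\subset\{1,\dots,k\}}\{x\mid \la x,v_i\ra=c_i\text{ for } i\in J\}\times\cone(v_i\mid i\in J).
\end{equation}
This follows from the case of a half-line by taking external products \cite[\S5.3 and Proposition 5.4.1]{KS}.

\begin{proposition}[{\cite[Corollary 6.4.5]{KS}}]\label{p:hom}
Let $U$ be an open subset of the quotient of $V$ by a discrete subgroup, so that $T^*U=U\times V^*$. Let $F,G\in D^b(U)$ satisfy $SS(F)\subset U\times B$ and $SS(G)\subset U\times B'$, where $B,B'\subset V^*$ are closed and conic. Then
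\[ SS(\uhom(G,F))\subset U\times\wb{B-B'}. \]
\end{proposition}

The bound in \cite{KS} is $SS(F)\mathbin{\widehat+}SS(G)^a$, where $a$ is the antipodal map. Each of its covectors is a limit of differences of covectors in $SS(F)$ and $SS(G)$, which gives the form stated here.

\begin{proposition}[{\cite[Proposition 8.4.1]{KS}}]\label{p:const}
Stratify $V$ by the relatively open faces of a locally finite arrangement of affine hyperplanes. If $F\in D^b(V)$ and $SS(F)$ lies in the union of the conormal bundles of the faces, then the cohomology sheaves of $F$ are locally constant on each face.
\end{proposition}

The cited result holds for any $\mu$-stratification. The faces form one, since their conormal spaces are constant along each face and grow on its boundary.

\subsection{Microlocal Morse Lemma}

\begin{proposition}[{\cite[Corollary 5.4.19]{KS}}]\label{p:morse}
Let $H\in D^b(Y)$, let $f:Y\to\R$ be smooth and proper on the support of $H$, and let $s<t$. If $df(y)\notin SS(H)$ whenever $s\le f(y)<t$, then the restriction
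\[ \Gamma(\{f<t\},H)\to\Gamma(\{f<s\},H) \]
is a quasi-isomorphism.
\end{proposition}

\section{Toric Geometry}

\subsection{Fan Data and Cells}
Let $M$ and $N$ be dual lattices of rank $n\ge1$, and let $\pi:M_\R\to T^n=M_\R/M$ be the projection. Fix a smooth complete fan $\Sigma$ in $N_\R$. We write $\sigma(1)$ for the set of rays of a cone $\sigma$, and $X_\sigma$ for its affine chart in $X=X_\Sigma$. As in \cite{Z}, put
\[ \Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}(\sigma^\perp+M)\times\sigma\ \subset\ M_\R\times N_\R=T^*M_\R, \]
and let $\wb\Lambda_\Sigma$ be its image in $T^*T^n$.

The hyperplanes $\la-,v_\rho\ra=k$, for $\rho\in\Sigma(1)$ and $k\in\Z$, form a locally finite $M$-periodic arrangement. In the coordinates given by a maximal cone, each face lies in a product of integer points and open intervals $(k,k+1)$. So $\pi$ embeds each face in $T^n$. The images $j_C:C\hookrightarrow T^n$ are called \emph{cells}. They are contractible, there are finitely many, and they partition $T^n$.

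\begin{lemma}\label{l:const}
If $F\in Sh(T^n,\wb\Lambda_\Sigma)$ and $C$ is a cell, then $j_C^*F$ and $j_C^*\D F$ are finite sums of shifts of $\C_C$.
\end{lemma}

\begin{proof}
The face through a point $x\in\sigma^\perp+M$ lies in $x+\sigma^\perp$. Hence $\Lambda_\Sigma$ and $\Lambda_\Sigma^a$ consist of conormals to faces. Since $SS(\D F)\subset SS(F)^a$ \cite[Proposition 5.4.14]{KS}, Proposition \ref{p:const} applies to both $\pi^*F$ and $\pi^*\D F$. On a contractible manifold, a bounded complex with locally constant cohomology is a sum of shifted constant sheaves.
\end{proof}

\subsection{Toric Divisors and Twisted Polytope Sheaves}
A toric $\R$-divisor is a sum $D=\sum_\rho a_\rho D_\rho$ with $a_\rho\in\R$. Its roundings $\lceil D\rceil$ and $\lfloor D\rfloor$ are taken coefficient by coefficient. If $D$ is integral, then $\ocal(D)$ is an equivariant line bundle, and $\Gamma(X_\sigma,\ocal(D))$ is spanned by the characters $z^m$ with $\la m,v_\rho\ra\ge-a_\rho$ for $\rho\in\sigma(1)$. For $x\in M_\R$ we put $\dv x=\sum_\rho\la x,v_\rho\ra D_\rho$.

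Number the maximal cones $\sigma_1,\dots,\sigma_r$. For nonempty $I\subset\{1,\dots,r\}$, put $\sigma_I=\bigcap_{i\in I}\sigma_i$.

\begin{definition}
For a toric $\R$-divisor $D=\sum_\rho a_\rho D_\rho$ and $\sigma\in\Sigma$, let
\[ Q(\sigma,D)=\{x\in M_\R\mid\la x,v_\rho\ra<a_\rho\text{ for all }\rho\in\sigma(1)\}. \]
The \emph{twisted polytope sheaf} of $D$ is the \v Cech complex
\[ P(D)=\Bigl(\bigoplus_{|I|=1}\C_{Q(\sigma_I,D)}\to\bigoplus_{|I|=2}\C_{Q(\sigma_I,D)}\to\cdots\Bigr), \]
with first term in degree $-n$. Its differential is the alternating sum of the maps given by the inclusions $Q(\sigma_I,D)\subset Q(\sigma_J,D)$ for $I\subset J$. We set $\wb P(D)=\pi_!P(D)$.
\end{definition}

For integral $D$ this is the complex of \cite[\S3]{FLTZ}, reflected in the origin to match our sign for $\Lambda_\Sigma$.

\subsection{The Embedding}
Let $Coh(X)$ be the bounded dg derived category of coherent sheaves.

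\begin{proposition}[\cite{B,FLTZ,Tr}]\label{p:emb}
There is a quasi-embedding $\wb\kappa:Coh(X)\to Sh(T^n,\wb\Lambda_\Sigma)$ with $\wb\kappa(\ocal(D))\simeq\wb P(D)$ for every integral toric divisor $D$.
\end{proposition}

Section 4 uses only this statement, so it applies to any construction of $\wb\kappa$, and the reader may go there directly.

\begin{proof}
The bundles $\ocal(D)$ generate $Coh(X)$, by Hilbert's syzygy theorem for the Cox ring \cite[\S5.3]{CLS}.

\emph{Construction.} Put $R_\sigma=\Gamma(X_\sigma,\ocal)$ and $A_\sigma=\pi_!\C_{Q(\sigma,0)}$. View $\pi^*A_\sigma=\bigoplus_{m\in M}\C_{Q(\sigma,0)+m}\,z^m$ as a subsheaf of the constant sheaf $\C[M]$. Its stalk at $x$ is $\Gamma(X_\sigma,L_x)$, where $L_x=\ocal(-\lfloor\dv x\rfloor-\sum_\rho D_\rho)$. Thus $A_\sigma$ is a sheaf of $R_\sigma$-modules whose stalks are free of rank one.

For quasi-coherent $E$, let $\wb\kappa(E)$ be the \v Cech complex with terms $\Gamma(X_{\sigma_I},E)\otimes_{R_{\sigma_I}}A_{\sigma_I}$, starting in degree $-n$. This is exact in $E$, so it defines a dg functor on derived categories. By construction,
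\begin{equation}\label{eq:stalk}
 \wb\kappa(\ocal(D))=\wb P(D),\qquad \wb\kappa(E)_{\pi(x)}\simeq\Gamma(X,E\otimes L_x)[n].
\end{equation}
Since $X$ is complete, $\wb P(D)$ has finite-dimensional stalks. The cohomology of $P(D)$ is constant on faces, so it vanishes on all but finitely many lifts of each cell. Hence $P(D)$ has compact support. By \eqref{eq:orthant} and the smoothness of $\Sigma$, we have $SS(P(D))\subset\Lambda_\Sigma$. It follows that $\wb\kappa$ maps $Coh(X)$ into $Sh(T^n,\wb\Lambda_\Sigma)$.

\emph{Full faithfulness.} If $E$ is equivariant, then $\pi^*\wb\kappa(E)$ is $M$-graded. Its part $\kappa(E)$ of weight zero satisfies $\pi_!\kappa(E)=\wb\kappa(E)$, and $\kappa(\ocal(D))=P(D)$. Let $\ocal_\sigma(D)$ be the direct image on $X$ of $\ocal(D)|_{X_\sigma}$. By \eqref{eq:stalk}, the \v Cech augmentation $\C_{Q(\sigma,D)}[n]\to\kappa(\ocal_\sigma(D))$ is a quasi-isomorphism, and it is compatible with inclusions.

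Now \cite[Proposition 3.3]{FLTZ} computes, for integral $D$ and $D'$, the equivariant and topological groups
\[ \Ext^*_{eq}(\ocal_\sigma(D),\ocal_\tau(D'))\quad\text{and}\quad\Ext^*(\C_{Q(\sigma,D)},\C_{Q(\tau,D')}). \]
Each is the line spanned by the inclusion if $Q(\sigma,D)\subset Q(\tau,D')$, and is zero otherwise. So $\kappa$ is fully faithful on the triangulated category generated by the $\ocal_\sigma(D)$. By the \v Cech resolution, that category contains every $\ocal(D)$.

Finally, forgetting equivariance and applying $\pi_!$ give isomorphisms
\begin{align*}
 \textstyle\bigoplus_{m\in M}\Ext^*_{eq}(\ocal(D),\ocal(D'+\dv m))&\simeq\Ext^*(\ocal(D),\ocal(D')),\\
 \textstyle\bigoplus_{m\in M}\Ext^*(P(D),P(D'+\dv m))&\simeq\Ext^*(\wb P(D),\wb P(D')).
\end{align*}
The first is the weight decomposition. The second follows from adjunction and compactness of the supports. They intertwine $\kappa$ with $\wb\kappa$, since $\wb\kappa$ turns multiplication by $z^m$ into the deck translation. Hence $\wb\kappa$ is fully faithful on line bundles, and therefore on $Coh(X)$.
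\end{proof}

\section{Proof of Main Theorem}

\begin{definition}
A morphism $G\to G'$ in $D^b(T^n)$ is a \emph{$\Lambda$-equivalence} if $\hom(G',F)\to\hom(G,F)$ is a quasi-isomorphism for every $F\in Sh(T^n,\wb\Lambda_\Sigma)$.
\end{definition}

The next three lemmas are the three steps described in the introduction.

\begin{lemma}\label{l:point}
For every $x\in M_\R$, we have $P(\dv x)\simeq\C_x$.
\end{lemma}

\begin{proof}
Fix $y\in M_\R$ and a unit sphere $S\subset N_\R$, and put
\[ Z=\{\xi\in S\mid\la y-x,\xi\ra\ge0\}. \]
Then $y\notin Q(\sigma_I,\dv x)$ if and only if $Z\cap\sigma_I\ne\emptyset$. So $P(\dv x)_y[-n]$ is the cochain complex of the simplex on $\{1,\dots,r\}$ relative to the nerve of the cover $\{Z\cap\sigma_i\}$ of $Z$. Each nonempty $Z\cap\sigma_I$ is a convex spherical polytope, hence contractible. The nerve theorem gives
\[ H^k(P(\dv x)_y)\simeq\widetilde H^{k+n-1}(Z). \]
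If $y\ne x$, then $Z$ is a closed hemisphere and these groups vanish. If $y=x$, then $Z=S$, and we get $\C$ in degree $0$.
\end{proof}

\begin{lemma}\label{l:round}
For every toric $\R$-divisor $D$, the map $\wb P(D)\to\wb P(\lceil D\rceil)$ given by the inclusions $Q(\sigma,D)\subset Q(\sigma,\lceil D\rceil)$ is a $\Lambda$-equivalence.
\end{lemma}

\begin{proof}
Both complexes have finitely many terms, so we may treat one cone $\sigma$ at a time. We may also round one coefficient at a time. Let $D=\sum a_\rho D_\rho$, fix $\rho\in\sigma(1)$ with $a_\rho\notin\Z$, and let $D'$ be obtained by replacing $a_\rho$ with $\lceil a_\rho\rceil$. Given $F\in Sh(T^n,\wb\Lambda_\Sigma)$, we must show that
\begin{equation}\label{eq:wall}
 \hom(\pi_!\C_{Q(\sigma,D')},F)\to\hom(\pi_!\C_{Q(\sigma,D)},F)
\end{equation}
is a quasi-isomorphism.

Factor $\pi$ through a cylinder,
\[ M_\R\xrightarrow{\ q\ }Y=M_\R/(M\cap\rho^\perp)\xrightarrow{\ p\ }T^n. \]
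Here $Y\cong\R\times T^{n-1}$, and $\la-,v_\rho\ra$ descends to a proper function $f:Y\to\R$ with $df=v_\rho$. Let $\sigma'$ be the face of $\sigma$ spanned by the rays other than $\rho$, and set
\[ G=q_!\C_{Q(\sigma',D)},\qquad H=\uhom(G,p^*F). \]
Then $q_!\C_{Q(\sigma,D)}=G\otimes\C_{\{f<a_\rho\}}$, and likewise for $D'$. By adjunction, \eqref{eq:wall} is the restriction
\[ \Gamma(\{f<\lceil a_\rho\rceil\},H)\to\Gamma(\{f<a_\rho\},H). \]
The interval $[a_\rho,\lceil a_\rho\rceil)$ contains no integer. By Proposition \ref{p:morse}, it is enough to show that $v_\rho$ does not occur in $SS(H)$ over the open set $U=\{f\notin\Z\}$.

On a small ball, $G$ is a direct sum of lattice translates of $\C_{Q(\sigma',D)}$, and these have only finitely many different restrictions to the ball. So $G$ is locally a finite sum of sheaves $W_Q$ as in \eqref{eq:orthant}, and $SS(G)\subset Y\times\sigma$. Next, if a cone $\tau$ contains $\rho$, then $\la-,v_\rho\ra$ is an integer on $\tau^\perp+M$. Hence
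\[ SS(p^*F|_U)\subset U\times B,\qquad\text{where } B=\bigcup_{\tau\in\Sigma,\ \rho\not\subset\tau}\tau. \]
The set $B-\sigma$ is a finite union of polyhedral cones, so it is closed. Proposition \ref{p:hom} now gives $SS(H|_U)\subset U\times(B-\sigma)$.

Suppose that $v_\rho\in B-\sigma$. Then $v_\rho+\eta\in\tau$ for some $\eta\in\sigma$ and some cone $\tau\in\Sigma$ not containing $\rho$. Since $\tau\cap\sigma$ is a face of $\sigma$ and contains the sum $v_\rho+\eta$, it contains both summands. Thus $\rho\subset\tau$, a contradiction.
\end{proof}

\begin{lemma}\label{l:cell}
Let $\theta$ be a point of a cell $C$. The map $\C_\theta\to j_{C!}\omega_C$, Verdier dual to the restriction $j_{C*}\C_C\to\C_\theta$, is a $\Lambda$-equivalence.
\end{lemma}

\begin{proof}
By duality and adjunction, applying $\hom(-,F)$ gives the map to the stalk
\[ \hom(j_C^*\D F,\C_C)\to\hom((\D F)_\theta,\C). \]
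By Lemma \ref{l:const}, this is a finite sum of shifts of $\Gamma(C,\C)\to\C$, which is a quasi-isomorphism because $C$ is contractible.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{p:emb}, only essential surjectivity remains. Let $\lcal\subset\dcal$ be the homotopy categories of $Sh(T^n,\wb\Lambda_\Sigma)\subset Sh(T^n)$, and put
\[ \ncal=\{G\in\dcal\mid\hom(G,F)\simeq0\text{ for all }F\in\lcal\}. \]
The morphisms of $\dcal$ with cone in $\ncal$ are exactly the $\Lambda$-equivalences. In the Verdier quotient $\dcal/\ncal$, the morphisms from $G$ to $F$ are the colimit of $\Hom_\dcal(G',F)$ over all $\Lambda$-equivalences $G'\to G$. For $F\in\lcal$ this system is constant, so $\lcal\to\dcal/\ncal$ is fully faithful. The composite
\[ D^bCoh(X)\xrightarrow{\ \wb\kappa\ }\lcal\longrightarrow\dcal/\ncal \]
is therefore fully faithful, and its essential image $\mathcal I$ is a triangulated subcategory.

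Let $C$ be a cell, and choose $x$ with $\theta=\pi(x)\in C$. Lemmas \ref{l:point}, \ref{l:round} and \ref{l:cell} give isomorphisms in $\dcal/\ncal$,
\[ j_{C!}\omega_C\simeq\C_\theta\simeq\wb P(\lceil\dv x\rceil)\simeq\wb\kappa\bigl(\ocal(\lceil\dv x\rceil)\bigr). \]
So $j_{C!}\omega_C\in\mathcal I$.

Now let $F\in\lcal$. Filtering $T^n$ by the dimension of cells exhibits $F$ as a finite iterated extension of the objects $j_{C!}j_C^*F$. By Lemma \ref{l:const}, these are finite sums of shifts of $j_{C!}\omega_C$. Hence $F\in\mathcal I$, that is, $F\simeq\wb\kappa(E)$ in $\dcal/\ncal$ for some $E\in Coh(X)$. Both objects lie in $\lcal$, so they are already isomorphic in $\lcal$.
\end{proof}

\begin{remark}
The proof uses one line bundle $\ocal(\lceil\dv x\rceil)$ for each cell, so these finitely many bundles generate $Coh(X)$. They are the duals of the Frobenius summands of Thomsen \cite{Th}. That they generate was predicted by Bondal \cite{B} and proved in \cite{FH,HHL}.
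\end{remark}

\begin{example}
Let $X_\Sigma=\P^2$, with ray generators $(1,0)$, $(0,1)$ and $(-1,-1)$. The torus has one vertex, three edges and two triangles. The divisor $\lceil\dv x\rceil$ has degree $\lceil x_1\rceil+\lceil x_2\rceil+\lceil-x_1-x_2\rceil$. This equals $0$ at the vertex, $1$ on the edges and on one triangle, and $2$ on the other triangle. We recover Beilinson's generators $\ocal,\ocal(1),\ocal(2)$.
\end{example}

\begin{thebibliography}{FLTZ}

\bibitem[BH]{BH} Q. Bai, Y. Hu. Toric mirror symmetry for homotopy theorists. arXiv:2501.06649.

\bibitem[B]{B} A. Bondal. Derived categories of toric varieties. Oberwolfach Rep. 3 (2006), 284--286.

\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck. Toric Varieties. American Mathematical Society, 2011.

\bibitem[FH]{FH} D. Favero, J. Huang. Rouquier dimension is Krull dimension for normal toric varieties. Eur. J. Math. 9 (2023).

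\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann, E. Zaslow. A categorification of Morelli's theorem. Invent. Math. 186 (2011), 79--114.

\bibitem[GS]{GS} S. Guillermou, P. Schapira. Microlocal theory of sheaves and Tamarkin's non displaceability theorem. arXiv:1106.1576.

\bibitem[HH]{HH} A. Hanlon, J. Hicks. Aspects of functoriality in homological mirror symmetry for toric varieties. Adv. Math. 401 (2022).

\bibitem[HHH]{HHH} A. Hanlon, J. Hicks, J. Huang. Homological mirror symmetry for the Cox category. arXiv:2612.25555.

\bibitem[HHL]{HHL} A. Hanlon, J. Hicks, O. Lazarev. Resolutions of toric subvarieties by line bundles and applications. Forum Math. Pi 12 (2024).

\bibitem[KS]{KS} M. Kashiwara, P. Schapira. Sheaves on Manifolds. Grundlehren 292, Springer, 1990.

\bibitem[Kuo]{Kuo} C. Kuo. Wrapped sheaves. arXiv:2102.06791.

\bibitem[Ku1]{Ku1} T. Kuwagaki. The nonequivariant coherent-constructible correspondence for toric surfaces. arXiv:1507.05393.

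\bibitem[Ku2]{Ku2} T. Kuwagaki. The nonequivariant coherent-constructible correspondence for toric stacks. Duke Math. J. 169 (2020), 2125--2197.

\bibitem[SS]{SS} S. Scherotzke, N. Sibilla. The non-equivariant coherent-constructible correspondence and a conjecture of King. Selecta Math. 22 (2016), 389--416.

\bibitem[Sh]{Sh} V. Shende. Toric mirror symmetry revisited. arXiv:2103.05386.

\bibitem[Th]{Th} J. F. Thomsen. Frobenius direct images of line bundles on toric varieties. J. Algebra 226 (2000), 865--874.

\bibitem[Tr]{Tr} D. Treumann. Remarks on the nonequivariant coherent-constructible correspondence for toric varieties. arXiv:1006.5756.

\bibitem[V]{V} D. Vaintrob. Coherent-constructible correspondences and log-perfectoid mirror symmetry for the torus. Preprint, 2017. \url{https://math.berkeley.edu/~vaintrob/toric.pdf}.

\bibitem[Z]{Z} P. Zhou. Twisted polytope sheaves and coherent-constructible correspondence for toric varieties. Selecta Math. 25 (2019). arXiv:1701.00689.

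\end{thebibliography}
\end{document}
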